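\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\OP}[2]{{\mathcal{O}}_{#1}^{#2}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}

\title[Simplicity and amenability of $L^p$ Cuntz algebras]{A short proof of
simplicity and amenability of Cuntz algebras on $L^p$~spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of Phillips's theorem that
the $L^p$~Cuntz algebra ${\mathcal{O}}_d^p$ is a purely infinite simple
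amenable Banach algebra for $d \geq 2$ and $1 \leq p < \infty$.
Pure infiniteness and amenability both come from one telescoping sum.
No UHF algebra, group action, conditional expectation, or groupoid is used.
The proof also gives the best possible norm bounds:
for $a \neq 0$ one can solve $x a y = 1$ with $\| x \| \cdot \| y \|$
arbitrarily close to $\| a \|^{-1}$,
and there is an explicit approximate diagonal of norm one.
\end{abstract}

\maketitle

Phillips introduced the $L^p$~Cuntz algebras $\OP{d}{p}$ in~\cite{Ph1}.
The main theorem of~\cite{Ph2} (Theorem~5.14 and Corollary~5.18 there)
says that they are purely infinite, simple, and amenable as Banach algebras.
We prove this theorem directly from the generators and relations,
for all $d \in \{ 2, 3, 4, \ldots \}$ and all $p \in [1, \infty)$,
including $p = 1$ and $p = 2$.
Apart from the definition of the algebras, the only result we quote is
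Johnson's description of amenability by approximate diagonals.

The proof of pure infiniteness in~\cite{Ph2} follows Cuntz~\cite{Cu}.
It uses the uniqueness theorem of~\cite{Ph1} to construct the gauge action,
identifies the fixed point algebra as an $L^p$~UHF algebra,
proves that this algebra is simple,
and returns to $\OP{d}{p}$ by way of the spectral subspaces.
Corti\~{n}as, Montero, and Rodr\'{\i}guez~\cite{CMR}
extend that argument to graph algebras.
Bardadyn, Kwa\'{s}niewski, and McKee~\cite{BKM} give general criteria
for simplicity and pure infiniteness of groupoid Banach algebras.
These apply once $\OP{d}{p}$ has been identified with the reduced algebra
of its groupoid, for which see~\cite{GL}.
Amenability is deduced in~\cite{Ph2} from amenability of the UHF algebra
and a Banach algebra version of a theorem of Rosenberg~\cite{Rs}.

We replace all of this by the following observation.
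On any Banach bimodule over $\OP{d}{p}$,
consider the shift $\psi (m) = \sum_{j} s_j m t_j$.
An element which is almost fixed by~$\psi$ is almost central,
and such elements are obtained by normalizing
the sums $m + \psi (m) + \cdots + \psi^{N - 1} (m)$.
Taking for $m$ the isometry $s_1^k s_2$ gives pure infiniteness.
Taking for $m$ an average of elementary tensors gives amenability.

The ingredients have close relatives in earlier work.
The isometries $\psi^n (s_1^k s_2)$ are used
in the account of Cuntz's proof in Section~V.4 of~\cite{Dv}.
There a single $n$ is used, and compression retains only the degree zero
part of an element. Here we sum over~$n$, and almost nothing is lost.
The link between the shift and approximate centrality is familiar
from R{\o}rdam's work~\cite{Rr}.
Spreading a vector over many levels of the Fock space is a standard
F{\o}lner type device; compare Section~7 of~\cite{WZ}.
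Linear combinations of generators with dual norming coefficients
appear in Section~9 of~\cite{Ph1}.
Our approximate diagonal combines the usual average over signed
permutations (see~\cite{GJW}) with a finite version of the
invariant mean used in~\cite{Rs}.
What we believe to be new is the way these are put together,
in Proposition~\ref{P:Main} and Theorem~\ref{T:Amen}.

Section~\ref{Sec:Plm} contains the definitions and three elementary lemmas.
Pure infiniteness and simplicity are proved in Section~\ref{Sec:Simple},
and amenability in Section~\ref{Sec:Amen}.
Section~\ref{Sec:Uniq} is not needed for the main theorem.
It derives from our norm estimate the uniqueness theorem of~\cite{Ph1},
and the answer to a question of Daws and Horv\'{a}th~\cite{DH}.
Since $L^p$~UHF algebras are no longer needed,
we do not revisit the results about them in~\cite{Ph2}.

All algebras and Banach spaces are complex.
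Throughout, $d \in \{ 2, 3, 4, \ldots \}$ and $p \in [1, \infty)$ are fixed,
and $q \in (1, \infty]$ is the exponent conjugate to~$p$.

\section{Preliminaries}\label{Sec:Plm}

We begin with the algebras, and with the one property of their norms
that will be used.

\begin{ntn}\label{N:Words}
The \emph{Leavitt algebra} $L_d$ is the universal unital algebra with
generators $s_1, \ldots, s_d, t_1, \ldots, t_d$ and relations
\[
t_j s_j = 1, \qquad
t_j s_k = 0 \quad (j \neq k), \qquad
\sum_{j = 1}^d s_j t_j = 1.
\]
Let $W_n$ be the set of words of length~$n$ in the letters $1, \ldots, d$,
so that $W_0$ consists of the empty word.
Write $l (\af)$ for the length of~$\af$.
For $\af = j_1 \cdots j_n$, put
$s_{\af} = s_{j_1} \cdots s_{j_n}$ and $t_{\af} = t_{j_n} \cdots t_{j_1}$,
with empty products equal to~$1$.
Thus $s_{\af \bt} = s_{\af} s_{\bt}$ and $t_{\af \bt} = t_{\bt} t_{\af}$.
The relations show at once that
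$t_{\af} s_{\af} = 1$,
that $t_{\af} s_{\bt} = 0$ unless one of $\af$ and~$\bt$
is a prefix of the other,
that $\sum_{\af \in W_n} s_{\af} t_{\af} = 1$ for all~$n$,
and that the elements $s_{\af} t_{\bt}$ span~$L_d$.
A set of words is \emph{prefix free}
if none of its members is a prefix of another.
\end{ntn}

For $p \neq 2$, the algebra $\OP{d}{p}$ is by definition
the norm closure of $\rho (L_d)$ for a spatial representation $\rho$
of $L_d$ on a nonzero space $E = L^p (X, \mu)$
(Definitions 7.4 and~8.8 of~\cite{Ph1};
an equivalent formulation is in Section~1 of~\cite{Ph2}).
In such a representation the operators $\rho (s_j)$ are isometries
whose ranges are supported in disjoint subsets of~$X$. Hence
\begin{equation}\label{Eq:Row}
\bigg\| \sum_{j = 1}^d \rho (s_j) \xi_j \bigg\|^p
  = \sum_{j = 1}^d \| \xi_j \|^p
\qquad \text{for all } \xi_1, \ldots, \xi_d \in E.
\end{equation}
For $p = 2$, the algebra $\OP{d}{2}$ is the Cuntz algebra.
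It is generated by isometries $\rho (s_j)$ with orthogonal ranges
and their adjoints $\rho (t_j)$, and (\ref{Eq:Row}) holds again.

From now on, $\rho$ is \emph{any} unital representation of $L_d$
on a nonzero space $E = L^p (X, \mu)$ which satisfies~(\ref{Eq:Row}),
and $\OP{d}{p}$ means $\overline{\rho (L_d)}$.
We will not need to know that this algebra is independent of~$\rho$.
We omit $\rho$ from the notation;
in particular, $\| b \|$ means $\| \rho (b) \|$ for $b \in L_d$.

\begin{ntn}\label{N:ST}
For a finite set~$F$ of words, let $E^F$ be the space of families
$(\xi_{\af})_{\af \in F}$ in~$E$,
with the norm $\big( \sum_{\af} \| \xi_{\af} \|^p \big)^{1/p}$.
Define $S_F \colon E^F \to E$ and $T_F \colon E \to E^F$ by
\[
S_F \big( (\xi_{\af})_{\af \in F} \big) = \sum_{\af \in F} s_{\af} \xi_{\af}
\qquad \text{and} \qquad
T_F \xi = (t_{\af} \xi)_{\af \in F}.
\]
\end{ntn}

\begin{lem}\label{L:Norms}
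Let $n \geq 0$, and let $F$ be a finite prefix free set of words. Then:
\begin{enumerate}
\item\label{L:Norms-1}
$S_{W_n}$ and $T_{W_n}$ are mutually inverse isometries.
\item\label{L:Norms-2}
$S_F$ is isometric, $T_F$ is contractive, and $T_F S_F = 1$.
\end{enumerate}
In particular, $\| s_{\af} \| \leq 1$ and $\| t_{\af} \| \leq 1$
for every word~$\af$.
\end{lem}

\begin{proof}
The algebraic statements follow from Notation~\ref{N:Words}.
Induction on~$n$, using~(\ref{Eq:Row}), shows that $S_{W_n}$ is isometric.
This proves~(\ref{L:Norms-1}).

For~(\ref{L:Norms-2}), take $n \geq l (\af)$ for all $\af \in F$.
The words $\af \gm$, with $\af \in F$ and $\gm \in W_{n - l (\af)}$,
are distinct elements of~$W_n$.
Summing over these pairs and using~(\ref{L:Norms-1}), we get
\[
\bigg\| \sum_{\af} s_{\af} \xi_{\af} \bigg\|^p
 = \bigg\| \sum_{\af, \gm} s_{\af \gm} t_{\gm} \xi_{\af} \bigg\|^p
 = \sum_{\af, \gm} \| t_{\gm} \xi_{\af} \|^p
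 = \sum_{\af} \| \xi_{\af} \|^p
\]
and
$\sum_{\af} \| t_{\af} \xi \|^p
 = \sum_{\af, \gm} \| t_{\af \gm} \xi \|^p \leq \| \xi \|^p$.
\end{proof}

\begin{lem}\label{L:Word}
For $k \geq 1$, let $w_k$ be the word $1 \cdots 1 2$ of length $k + 1$.
\begin{enumerate}
\item\label{L:Word-1}
If $\af$ and $\bt$ are distinct words of length at most~$k$,
then $\af w_k$ is not a prefix of $\bt w_k$.
\item\label{L:Word-2}
For every $b \in L_d$, we have $t_{w_k} b s_{w_k} \in \C \cdot 1$
for all sufficiently large~$k$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\af w_k$ is a prefix of $\bt w_k$.
Since $l (\bt) \leq k$, the last letter of $\af w_k$ falls in the final
block $w_k$ of $\bt w_k$. This letter is~$2$, so it is the last letter
of that block. Thus $\af = \bt$, which proves~(\ref{L:Word-1}).

For~(\ref{L:Word-2}), we may assume $b = s_{\af} t_{\bt}$.
Let $k \geq l (\af), l (\bt)$.
Then $t_{w_k} b s_{w_k} = 0$ unless $\af$ and $\bt$ are both prefixes
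of~$w_k$, in which case
\[
t_{w_k} b s_{w_k} = t_2 t_1^{k - l (\af)} s_1^{k - l (\bt)} s_2.
\]
This is $1$ if $l (\af) = l (\bt)$ and is $0$ otherwise.
\end{proof}

The next lemma will be applied to two bimodules:
$\OP{d}{p}$ itself, and its projective tensor square.
In both, the left and right actions are unital and contractive.

\begin{lem}\label{L:Shift}
Let $M$ be a Banach $\OP{d}{p}$-bimodule with unital contractive actions.
Define $\psi \colon M \to M$ by $\psi (m) = \sum_{j = 1}^d s_j m t_j$,
so that $\psi^n (m) = \sum_{\af \in W_n} s_{\af} m t_{\af}$.
For every $b \in L_d$ there is a constant $C (b)$ such that,
for all $m \in M$ and $N \geq 1$,
the element $z = \sum_{n = 0}^{N - 1} \psi^n (m)$ satisfies
\[
\| b z - z b \| \leq C (b) \| \psi^N (m) - m \|.
\]
\end{lem}

\begin{proof}
Since $\psi (z) - z = \psi^N (m) - m$, it is enough to find $C (b)$ with
$\| b z - z b \| \leq C (b) \| \psi (z) - z \|$ for all $z \in M$.
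For the generators we can take the constant~$1$, because
\[
s_j z - z s_j = (\psi (z) - z) s_j
\qquad \text{and} \qquad
z t_j - t_j z = t_j (\psi (z) - z).
\]
The elements $b$ for which a constant exists form a subalgebra, because
$b_1 b_2 z - z b_1 b_2 = b_1 (b_2 z - z b_2) + (b_1 z - z b_1) b_2$.
\end{proof}

\section{Simplicity of $\OP{d}{p}$}\label{Sec:Simple}

In this section we show that every element of $L_d$ can be compressed
to a scalar with almost no loss of norm.
Pure infiniteness, in the following sense, is then immediate.

\begin{dfn}[Definition~5.1 of~\cite{Ph2}]\label{D:PI}
A unital Banach algebra $A$ is \emph{purely infinite} if $A \not\cong \C$
and the equation $x a y = 1$ has a solution $x, y \in A$
whenever $a \in A \setminus \{ 0 \}$.
\end{dfn}

\begin{prp}\label{P:Main}
Let $b \in L_d$ and let $\ep > 0$.
Then there are $x, y \in L_d$ and a real number $\kp > \| b \| - \ep$
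such that $\| x \| \leq 1$, $\| y \| \leq 1$, and $x b y = \kp \cdot 1$.
\end{prp}

\begin{proof}
Let $C (b)$ be as in Lemma~\ref{L:Shift} for $M = \OP{d}{p}$,
and choose $N$ with $2 C (b) N^{-1/p} < \ep$.
Put $F = W_0 \cup \cdots \cup W_{N - 1}$.
By Lemma~\ref{L:Norms}(\ref{L:Norms-1}), the operator
$V = N^{-1/p} T_F \colon E \to E^F$ is an isometry.

Apply Lemma~\ref{L:Word}(\ref{L:Word-2}) to the finitely many elements
$t_{\af} b s_{\bt}$ with $\af, \bt \in F$.
We get a word $w = w_k$, with $k \geq N$,
and a scalar matrix $c = (c_{\af, \bt})_{\af, \bt \in F}$ such that
\begin{equation}\label{Eq:Scalar}
t_{\af w} b s_{\bt w} = c_{\af, \bt} \cdot 1
\qquad \text{for all } \af, \bt \in F.
\end{equation}
Let $\kp$ be the norm of $c$ as an operator on $l^p (F)$.
The set $F w = \{ \af w \colon \af \in F \}$ is prefix free
by Lemma~\ref{L:Word}(\ref{L:Word-1}).
Identify $E^{F w}$ with $E^F$, and put $S = S_{F w}$ and $T = T_{F w}$.
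By Lemma~\ref{L:Norms}(\ref{L:Norms-2}),
$S$ is isometric, $T$ is contractive, and $T S = 1$.
By~(\ref{Eq:Scalar}), the operator $T b S$ on $E^F = L^p (X, \mu; l^p (F))$
applies the matrix $c$ at each point of~$X$.
Therefore $\| T b S \| \leq \kp$.

We claim that $\kp > \| b \| - \ep$. The operator
\[
z = S V = N^{-1/p} \sum_{\af \in F} s_{\af} s_w t_{\af}
  = N^{-1/p} \sum_{n = 0}^{N - 1} \psi^n (s_w)
\]
is in $\OP{d}{p}$.
Both $s_w$ and $\psi^N (s_w) = S_{W_N w} T_{W_N}$ are contractions,
by Lemma~\ref{L:Norms}.
So Lemma~\ref{L:Shift} gives
$\| b z - z b \| \leq 2 C (b) N^{-1/p} < \ep$.
Since $T z = V$ is an isometry,
\[
\| b \| = \| T z b \| < \| T b z \| + \ep
  = \| (T b S) V \| + \ep \leq \kp + \ep.
\]
This proves the claim.

Since $F$ is finite, there are unit vectors
$\eta \in l^q (F)$ and $\ld \in l^p (F)$ such that
$\sum_{\af, \bt} \eta_{\af} c_{\af, \bt} \ld_{\bt} = \kp$. Set
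\begin{equation}\label{Eq:xy}
x = \sum_{\af \in F} \eta_{\af} t_{\af w}
\qquad \text{and} \qquad
y = \sum_{\bt \in F} \ld_{\bt} s_{\bt w}.
\end{equation}
Then $x b y = \kp \cdot 1$ by~(\ref{Eq:Scalar}).
For $\xi \in E$, H\"{o}lder's inequality gives
$\| x \xi \| \leq \| T \xi \| \leq \| \xi \|$,
while $\| y \xi \| = \| S ( (\ld_{\bt} \xi)_{\bt \in F} ) \| = \| \xi \|$.
\end{proof}

\begin{thm}\label{T:PI}
Let $d \in \{ 2, 3, 4, \ldots \}$ and let $p \in [1, \infty)$.
Then $\OP{d}{p}$ is purely infinite and simple.
Moreover, for every nonzero $a \in \OP{d}{p}$,
\[
\inf \big\{ \| x \| \cdot \| y \| \colon
   x, y \in \OP{d}{p} \text{ and } x a y = 1 \big\} = \| a \|^{-1}.
\]
\end{thm}

\begin{proof}
Let $0 < \ep < \frac{1}{3} \| a \|$.
Choose $b \in L_d$ with $\| a - b \| < \ep$,
and let $x$, $y$, and $\kp$ be as in Proposition~\ref{P:Main}.
Then $\kp > \| a \| - 2 \ep > \ep$,
and $u = x a y$ satisfies $\| u - \kp \cdot 1 \| < \ep$.
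So $u$ is invertible in $\OP{d}{p}$,
with $\| u^{-1} \| \leq (\kp - \ep)^{-1}$. Thus
\[
(u^{-1} x) a y = 1
\qquad \text{and} \qquad
\| u^{-1} x \| \cdot \| y \| \leq (\| a \| - 3 \ep)^{-1}.
\]
Hence the infimum is at most $\| a \|^{-1}$,
and the reverse inequality is trivial.
It follows that every nonzero two sided ideal, closed or not, contains~$1$.
Finally, $\OP{d}{p} \not\cong \C$,
because $t_2$ and $s_1$ are nonzero and $t_2 s_1 = 0$.
\end{proof}

\section{Amenability of $\OP{d}{p}$}\label{Sec:Amen}

Let $A$ be a unital Banach algebra.
The projective tensor product $A \ptp A$ is a Banach $A$-bimodule
via $a (x \otimes y) b = a x \otimes y b$.
Let $\Delta \colon A \ptp A \to A$ be the multiplication map.
By a theorem of Johnson (\cite{Jh}; Theorem~2.2.4 of~\cite{Rn}),
$A$ is amenable if and only if it has an \emph{approximate diagonal}:
a bounded net $(m_i)$ in $A \ptp A$ such that
$\Delta (m_i) \to 1$ and $\| a m_i - m_i a \| \to 0$ for all $a \in A$.

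In this section, $\psi$ is the map of Lemma~\ref{L:Shift}
for $M = \OP{d}{p} \ptp \OP{d}{p}$. For $N \geq 1$, put
\[
\omega_N = d^{-N} \sum_{\bt \in W_N} t_{\bt} \otimes s_{\bt}.
\]

\begin{lem}\label{L:Avg}
Let $0 \leq n \leq N$.
Then $\Delta (\psi^n (\omega_N)) = 1$ and $\| \psi^n (\omega_N) \| \leq 1$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{Eq:Diag}
\psi^n (\omega_N)
 = d^{-N} \sum_{\af \in W_n} \sum_{\bt \in W_N}
      s_{\af} t_{\bt} \otimes s_{\bt} t_{\af},
\end{equation}
so $\Delta (\psi^n (\omega_N)) = \sum_{\af \in W_n} s_{\af} t_{\af} = 1$.

Since $n \leq N$, there are injective maps $f \colon W_n \to W_N$.
For such an~$f$ and a choice of signs $\sigma \colon W_n \to \{ -1, 1 \}$, set
\[
u = \sum_{\af \in W_n} \sigma (\af) s_{\af} t_{f (\af)}
\qquad \text{and} \qquad
v = \sum_{\af \in W_n} \sigma (\af) s_{f (\af)} t_{\af}.
\]
These are contractions: for $\xi \in E$,
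Lemma~\ref{L:Norms}(\ref{L:Norms-1}) gives
\[
\| u \xi \|^p = \sum_{\af \in W_n} \| t_{f (\af)} \xi \|^p \leq \| \xi \|^p
\qquad \text{and} \qquad
\| v \xi \|^p = \sum_{\af \in W_n} \| t_{\af} \xi \|^p = \| \xi \|^p.
\]
Averaging $u \otimes v$ over all $\sigma$ cancels the cross terms and leaves
$\sum_{\af} s_{\af} t_{f (\af)} \otimes s_{f (\af)} t_{\af}$.
Now average over all injective~$f$.
For each~$\af$, the word $f (\af)$ is uniformly distributed on~$W_N$,
so the result is~(\ref{Eq:Diag}).
Thus $\psi^n (\omega_N)$ is an average of tensors of norm at most~$1$.
\end{proof}

\begin{thm}\label{T:Amen}
Let $d \in \{ 2, 3, 4, \ldots \}$ and let $p \in [1, \infty)$.
Then $\OP{d}{p}$ is an amenable Banach algebra. Indeed, the elements
\[
m_N = \frac{1}{N} \sum_{n = 0}^{N - 1} \psi^n (\omega_N)
\]
form an approximate diagonal with $\| m_N \| \leq 1$ for all~$N$.
\end{thm}

\begin{proof}
Lemma~\ref{L:Avg} gives $\Delta (m_N) = 1$ and $\| m_N \| \leq 1$.
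For $b \in L_d$, Lemmas \ref{L:Shift} and~\ref{L:Avg} give
\[
\| b m_N - m_N b \|
 \leq \frac{C (b)}{N} \| \psi^N (\omega_N) - \omega_N \|
 \leq \frac{2 C (b)}{N}.
\]
Since $L_d$ is dense and $(m_N)$ is bounded,
$\| a m_N - m_N a \| \to 0$ for all $a \in \OP{d}{p}$.
\end{proof}

Theorems \ref{T:PI} and~\ref{T:Amen} together contain
the main theorem of~\cite{Ph2}.

\section{Uniqueness and ultrapowers}\label{Sec:Uniq}

We finish with two consequences of the norm estimates
in Section~\ref{Sec:Simple}.
The introduction of~\cite{Ph2} points out that, for $p \neq 2$,
no way was known to pass between simplicity and uniqueness of $\OP{d}{p}$.
Proposition~\ref{P:Main} gives both.

\begin{cor}[Theorem~8.7 of~\cite{Ph1}]\label{C:Uniq}
Let $\rho_1$ and $\rho_2$ be unital representations of $L_d$
on nonzero $L^p$~spaces, both satisfying~(\ref{Eq:Row}).
Then $\| \rho_1 (b) \| = \| \rho_2 (b) \|$ for all $b \in L_d$.
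\end{cor}

\begin{proof}
Let $\ep > 0$, and carry out the proof of Proposition~\ref{P:Main}
for~$\rho_1$.
The equation $x b y = \kp \cdot 1$ holds in~$L_d$.
The norm bounds on the elements~(\ref{Eq:xy}) use only
Lemma~\ref{L:Norms}, so they hold for $\rho_2$ too.
Therefore $\| \rho_2 (b) \| \geq \kp > \| \rho_1 (b) \| - \ep$.
Let $\ep \to 0$, and then exchange $\rho_1$ and~$\rho_2$.
\end{proof}

Daws and Horv\'{a}th show in~\cite{DH} that a purely infinite Banach algebra
need not have purely infinite ultrapowers,
and they leave the case of $\OP{2}{p}$ undecided.
Theorem~\ref{T:PI} supplies the norm control required
by the criterion in Section~2 of their paper.

\begin{cor}\label{C:Ultra}
For every free ultrafilter ${\mathcal{U}}$ on the positive integers,
the ultrapower $(\OP{d}{p})_{\mathcal{U}}$ is purely infinite and simple.
\end{cor}

\begin{proof}
A nonzero element of the ultrapower is represented by a bounded sequence
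$(a_n)$ with $\delta = \inf_n \| a_n \| > 0$.
Theorem~\ref{T:PI} gives $x_n$ and $y_n$ with $x_n a_n y_n = 1$
and, after rescaling, $\| x_n \| \leq 2 / \delta$ and $\| y_n \| = 1$.
The sequences $(x_n)$ and $(y_n)$ define the required elements.
The ultrapower contains $\OP{d}{p}$, so it is not~$\C$.
\end{proof}

\end{document}
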